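\documentclass[11pt,a4paper]{amsart}
\usepackage{latexsym,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ques}{Question}[section]
\newtheorem{coro}{Corollary}[section]
\newcommand{\res}{\upharpoonright}
\newcommand{\step}[1]{\vspace{4pt}\noindent\textbf{#1}}

\begin{document}
\title{Strong covers, randomness and the cupping property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lewis showed that every hyperimmune-free degree which is not fixed point free has a strong minimal cover. We weaken the hypothesis, and replace the minimal cover by an arbitrary countable upper semilattice. We show that a Martin-L\"of random degree has a strong minimal cover iff it is array computable. Two natural further extensions of Lewis' theorem turn out to be false; in particular, there is a superlow 1-generic degree with the cupping property.
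\end{abstract}

\maketitle

\section{Introduction}

For sets of natural numbers $A$ and $B$, $A\leq_T B$ means that some algorithm decides membership in $A$ when allowed to consult $B$. Identifying sets which are reducible to each other gives the Turing degrees, an upper semilattice with least element $\mathbf 0$. By the work of Spector \cite{Sp} every degree has a minimal cover. His construction gives no control over those degrees below the cover which are not above the given degree, and he asked when such control is possible. Throughout, $L$ denotes a countable upper semilattice with least element $0$ and greatest element $1\neq 0$.

\begin{defin}
A degree $\mathbf b$ is a \textbf{strong $L$-cover} of $\mathbf a$ if the interval $[\mathbf a,\mathbf b]$ is isomorphic to $L$ and every degree below $\mathbf b$ is comparable with $\mathbf a$. When $L=\{0,1\}$ we speak of a \textbf{strong minimal cover}. A degree $\mathbf a$ has the \textbf{cupping property} if each $\mathbf b>\mathbf a$ is the join of $\mathbf a$ and a degree strictly below $\mathbf b$.
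\end{defin}

A degree with the cupping property has no strong $L$-cover for any $L$. The first general results on either side involve the following notions.

\begin{defin}
A \textbf{trace} with bound $p$ is a uniformly c.e.\ sequence $(V_n)$ with $|V_n|\leq p(n)$. A set $A$ is \textbf{c.e.\ traceable} if, for some computable $p$, every $f\leq_T A$ has a trace with bound $p$ such that $f(n)\in V_n$ for all $n$. It is \textbf{array computable} if a single $f\leq_{wtt}\emptyset'$ dominates all $A$-computable functions.
\end{defin}

\begin{theo}[Downey, Jockusch, Stob \cite{DJS}]\label{djs}
Every degree which is not array computable has the cupping property.
\end{theo}

\begin{theo}[Ishmukhametov \cite{Ish}]\label{ish}
Every c.e.\ traceable degree has a strong minimal cover. A c.e.\ degree has one iff it is array computable.
\end{theo}

We write $\Psi_i$ for the $i$th Turing functional, $J^C(n)$ for $\Psi_n(C;n)$, and $J$ for $J^\emptyset$.

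\begin{defin}
Let $C\leq_T A$. We call $A$ \textbf{$C$-dominated} if every $A$-computable function is majorized by a $C$-computable one, so that $\mathbf 0$-dominated means hyperimmune-free. A function $f$ is \textbf{DNR} relative to $C$ if there is no $n$ with $J^C(n)\downarrow=f(n)$. If $A$ computes such a function then its degree is \textbf{fixed point free (FPF)} relative to $C$. We omit $C$ when it is computable.
\end{defin}

\begin{theo}[Lewis \cite{L1}]\label{lewis}
If $\mathbf a$ is $\mathbf 0$-dominated and not FPF, then $\mathbf a$ has a strong minimal cover.
\end{theo}

Random (that is, Martin-L\"of random) degrees are FPF, and neither theorem \ref{ish} nor theorem \ref{lewis} provides them with covers. Lewis \cite{L2} found a random degree with a strong minimal cover. Barmpalias and Lewis \cite{BL} showed that every 2-random degree has one, and with Day \cite{BDL} they extended this to the degrees below a 2-random. On the negative side, Srinivasan \cite{Sr} has recently answered Yates' question by constructing a $\mathbf 0$-dominated minimal degree with the cupping property.

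\vspace{4pt}
Our aim is to see how far theorem \ref{lewis} extends. The main result, theorem \ref{main}, gives a strong $L$-cover of $\mathbf a$ for \emph{every} $L$, under either of two hypotheses. The first is that $\mathbf a$ satisfies Lewis' conditions relative to some c.e.\ traceable degree below it. The second is a measure-theoretic weakening of c.e.\ traceability. Together they include all the existence theorems for strong minimal covers quoted above. Every nontrivial interval of degrees is a countable upper semilattice with $0\neq 1$, so no larger class of $L$ is possible. The second hypothesis also settles Spector's problem for the random degrees: \emph{a random degree has a strong minimal cover iff it is array computable}.

Given this and theorem \ref{ish}, one would most like to have the same characterization for the degrees which are not FPF. One might also hope to relax Lewis' other hypothesis by bounding the DNR functions.

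\begin{ques}\label{q1}
Does every array computable degree which is not FPF have a strong minimal cover?
\end{ques}

\begin{ques}\label{q2}
Is there a computable $h$ such that every $\mathbf 0$-dominated degree computing no DNR function bounded by $h$ has a strong minimal cover?
\end{ques}

Both answers are negative, as we show in sections 3 and 2 respectively. The positive results occupy sections 4--6, which can be read independently. We do not obtain a characterization of all degrees with a strong minimal cover. For background see \cite{DH} and \cite{Ler}.

\section{$\Pi^0_1$ classes and bounded DNR functions}

As in \cite[\S3]{L1}, we obtain the cupping property from colouring arguments and the following observation.

\begin{lem}\label{cup}
If $A$ computes a perfect tree none of whose paths computes $A$, then the degree of $A$ has the cupping property.
\end{lem}
\begin{proof}
Given $B>_TA$, let $Y$ be the path which turns according to $B(n)$ at its $n$th branching. Then $A\oplus Y\equiv_T B$, and $Y<_TB$ since $Y$ does not compute $A$.
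\end{proof}

\begin{theo}\label{bounded}
For every computable $h$ there is a $\mathbf 0$-dominated degree with the cupping property which computes no DNR function $f$ such that $f(m)<h(m)$ for all $m$.
\end{theo}

The proof forces with $\Pi^0_1$ classes which meet all large products. These resemble Srinivasan's classes with room, and step 1 below parallels \cite[Lemma 6.4]{Sr}. The recursion theorem is used as in \cite{AKLS}.

We may assume $h\geq2$. Fix a computable $d$ with $J(d(e,k,\tau))\simeq\varphi_e(k,\tau)$. We define numbers $N_j$ by recursion, identifying $N_j$ with $\{0,\dots,N_j-1\}$. A \textbf{stem} of length $j$ is a sequence $\tau$ such that $\tau(i)$ is a pair (a two-element subset) from $N_i$ for each $i<j$. Put $c_j=\prod_{i<j}N_i^2$, which bounds the number of such stems. Let $r_j$ be the greatest of the numbers
\[ r_i\ \ (i<j),\qquad (c_j+1)^{c_j},\qquad h(d(e,j,\tau))^{c_j}\ \ (e\leq j,\ \tau\text{ a stem of length }j).\]
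Put $s_j^0=2c_j+2$. By Ramsey's theorem we can compute $s_j^{n+1}\geq s_j^n$ so that, whenever the points or the pairs of a set of size $s_j^{n+1}$ are given $r_j^{c_j}$ colours, there is a homogeneous subset of size $s_j^n$. Finally put $N_j=s_j^j$.

Let $\Lambda$ be the space of all $A$ such that each $A(j)$ is a pair from $N_j$. A \textbf{path} of $A$ is a sequence $Y$ with $Y(j)\in A(j)$ for all $j$. These are the paths of an $A$-computable perfect tree.

\begin{defin}
A \textbf{box} starting at $k$ is a sequence $S=(S_j)_{j\geq k}$ with $S_j\subseteq N_j$. It is an \textbf{$n$-box} if $|S_j|\geq s_j^n$ for all $j\geq k$. A \textbf{subbox} is obtained by shrinking the $S_j$, and a \textbf{truncation} $S^{\geq k'}$ by discarding the coordinates below $k'$. We let $[S]$ be the set of $A\in\Lambda$ with $A(j)\subseteq S_j$ for all $j\geq k$. A computable box is \textbf{growing} if from $n$ we can compute $k'$ such that $S^{\geq k'}$ is an $n$-box.
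\end{defin}

\begin{lem}\label{ramsey}
Let $S$ be an $(n+1)$-box starting at $k$. Suppose the sequences which choose a pair from each $S_j$ are given at most $r_k$ colours, depending on finitely many coordinates. By shrinking finitely many $S_j$ we can effectively find an $n$-subbox on which the colour is constant. The same holds for sequences which choose a point from each $S_j$.
\end{lem}
\begin{proof}
Let $j$ be the last relevant coordinate. Each pair (or point) from $S_j$ determines a function from the choices at earlier coordinates to colours. There are at most $r_j^{c_j}$ such functions, so we can shrink $S_j$ to a homogeneous set of size $s^n_j$. The colour no longer depends on coordinate $j$. Repeat for $j-1,\dots,k$.
\end{proof}

\begin{proof}[Proof of theorem \ref{bounded}]
A \textbf{condition} is a triple $(P,S,n)$, where $P\subseteq\Lambda$ is a $\Pi^0_1$ class, $S$ is a growing $n$-box, and $P\cap[S']\neq\emptyset$ for every $n$-subbox $S'$ of $S$. We begin with $(\Lambda,(N_j)_{j\geq0},0)$. Truncating $S$ gives another condition, so before each step we may assume that $S$ is an $(n+2)$-box. Note also that $(P\cap[S'],S',n)$ is a condition whenever $S'$ is a growing $n$-subbox of a truncation of $S$. For each functional $\Psi$ in turn we shrink $P$ in three steps.

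\step{Step 1: domination.} Let $P_m=\{A\in P:\Psi(A;m)\uparrow\}$. If some $(P_m,S^{\geq k},n')$ is a condition, pass to it and go to step 3.

Otherwise we compute $k_0<k_1<\cdots$, where $S$ starts at $k_0$ and $S^{\geq k_m}$ is an $(n+m)$-box. Given $k_m$, some $(n+m)$-subbox of $S^{\geq k_m}$ contains no member of $P_m$. By compactness, a search will find a suitable $k_{m+1}$ and sets $S'_j\subseteq S_j$ of size at least $s_j^{n+m}$, for $k_m\leq j<k_{m+1}$, such that no $A\in P_m$ has $A(j)\subseteq S'_j$ for all these $j$. The $S'_j$ form a growing $n$-subbox $S'$, and we pass to $(P\cap[S'],S',n)$. On the new class $\Psi$ is total. By compactness its values and running times there are computably bounded.

\step{Step 2: avoiding bounded DNR functions.} For $A\in\Lambda$ let $\Psi^*(A;m)=\Psi(A;m)$ if this converges within the time bound of step 1 to a value below $h(m)$. Otherwise let $\Psi^*(A;m)=0$. Suppose $S$ starts at $k_0$. Given $e$ and $k\geq\max(e,k_0)$, colour each sequence of pairs $B$ from $S^{\geq k}$ by the function
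\[\tau\mapsto\Psi^*(\tau B;d(e,k,\tau))\qquad(\tau\text{ a stem of length }k).\]
There are at most $r_k$ colours. Lemma \ref{ramsey} effectively gives a growing $n$-subbox $S^{e,k}$ with constant colour $\gamma^{e,k}$. By the recursion theorem there is $e$ such that $\varphi_e(k,\tau)=\gamma^{e,k}(\tau)$ for all such $k$ and $\tau$. Fix one such $k$ and pass to $(P\cap[S^{e,k}],S^{e,k},n)$. For $A$ in this class and $m=d(e,k,A\res k)$ we have $\Psi^*(A;m)=J(m)$. So $\Psi(A)$ is not a DNR function bounded by $h$.

\step{Step 3: no path computes $A$.} Suppose $S$ starts at $k$. Let $P'$ be the class of $A\in P$ having no path $Y$ with $\Psi(Y;k)\downarrow=A(k)$. We claim that $(P',S^{\geq k+1},n+2)$ is a condition, to which we then pass. Let $S'$ be an $(n+2)$-subbox of $S^{\geq k+1}$, and write $P$ as a decreasing intersection of clopen sets $P^t$. By compactness it suffices to find, for each $t$, some $A\in P^t\cap[S']$ having no path $Y$ for which $\Psi(Y;k)$ converges to $A(k)$ within $t$ steps.

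Adjoin $S_k$ to $S'$. Colour a sequence of pairs $B$ from this box according to whether $\tau B\in P^t$ for some stem $\tau$ of length $k$. Take an $(n+1)$-subbox $S''$ with constant colour. Since $P$ meets $[S'']$, the answer is always yes.

Next colour each sequence of points $Y$ from $(S'')^{\geq k+1}$ by the function sending $\sigma\in\prod_{i\leq k}N_i$ to $\Psi(\sigma Y;k)$ if this converges within $t$ steps to a pair from $N_k$, and to a dummy value otherwise. There are at most $r_{k+1}$ colours, so some $n$-subbox has constant colour $\theta$. Let $s=|S''_k|$. At most $c_ks<\binom s2$ pairs are of the form $\theta(\sigma)$ with $\sigma(k)\in S''_k$. Let $A(k)$ be another pair from $S''_k$, choose the later pairs from the $n$-subbox, and choose a stem which puts $A$ in $P^t$. This proves the claim.

\vspace{4pt}
Any $A$ in the intersection of all the classes is as required, by lemma \ref{cup}.
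\end{proof}

\section{The 1-generic degrees and the cupping property}

Recall that $A$ is \textbf{superlow} if $A'$ has a computable approximation $\alpha(e,s)$ with a computable bound on the number of changes.

\begin{theo}\label{generic}
There is a superlow 1-generic degree with the cupping property.
\end{theo}

This answers question \ref{q1}, since it is well known that 1-generic degrees are not FPF and that superlow sets are array computable. For the latter, the recursion theorem gives a computable $k$ such that $k(i,n)\in A'$ iff $\Psi_i(A;n)\downarrow=s$ for some $s$ with $\alpha(k(i,n),s)=0$. If $\Psi_i(A;n)$ converges, the approximation at $k(i,n)$ must therefore change after stage $\Psi_i(A;n)$. So the last stage at which it changes at any $k(i,n)$ with $i\leq n$ defines a function $f\leq_{wtt}\emptyset'$ dominating all $A$-computable functions.

\subsection{Finite trees}
A \textbf{finite tree} of height $l$ is a non-empty set of binary strings of length $l$, called its leaves. We say that $q$ \textbf{extends} $p$ if $p$ is the set of restrictions of the leaves of $q$ to the height of $p$. An infinite binary tree $T$ without dead ends is then a sequence of finite trees $T_l$, each extending the last. The space of such $T$ is computably homeomorphic to $2^\omega$, so it suffices to build a suitable 1-generic point of this space. A 1-generic $T$ is perfect.

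\begin{defin}
Fix $\kappa\geq1$. A set $\mathcal G$ of finite trees of height $l$ is \textbf{$r$-large} if, for every colouring of $2^l$ with at most $r$ colours, the leaves of some member of $\mathcal G$ receive at most $\kappa$ colours.
\end{defin}

A single tree with at most $\kappa$ leaves forms an $r$-large set for every $r$. If $\mathcal G$ is $r$-large, then so is the set of extensions of its members to any given height, as we see by padding leaves with zeros. If a union of $m$ sets is $r^m$-large then one of them is $r$-large, since otherwise the product of the $m$ witnessing colourings gives a contradiction.

The next lemma is the combinatorial core. The point is that $B$ does not depend on the heights or on the numbers of leaves. A related counting of intervals occurs in \cite[Lemma 7.2]{Sr}.

\begin{lem}\label{rounds}
Let $a\geq1$, $B=\kappa a$ and $r=(2^a(\kappa+2))^{B+1}$. Let $l_0<\dots<l_B$, let $\mathcal G$ be $r$-large of height $l_0$, and let $D$ be a set of finite trees closed under extension. For $b<B$ let $\theta_b$ colour $2^{l_b}$ with $\kappa+2$ colours. Suppose that each tree of height $l_b$ which extends a member of $\mathcal G$, and receives at most $\kappa$ colours from $\theta_b$, has an extension of height $l_{b+1}$ in $D$. Then the trees of height $l_B$ in $D$ which extend members of $\mathcal G$ form an $a$-large set.
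\end{lem}
\begin{proof}
Let $\chi$ colour $2^{l_B}$ with $a$ colours, and let $C(z)$ be the set of colours of extensions of the string $z$. For $y\in2^{l_0}$ put $y_0=y$, and let $y_{b+1}$ be an extension of $y_b$ of length $l_{b+1}$ for which $|C(y_{b+1})|$ is least. The \emph{type} of $y$ is the list of all the $C(y_b)$ and $\theta_b(y_b)$. There are at most $r$ types, so the leaves of some $q\in\mathcal G$ have at most $\kappa$ types.

For each type there are fewer than $a$ values of $b$ with $C(y_{b+1})\neq C(y_b)$. So some $b<B$ satisfies $C(y_{b+1})=C(y_b)$ for all $y\in q$. By the choice of $y_{b+1}$, we then have $C(z)=C(y_b)$ for every $z\supset y_b$ of length $l_{b+1}$.

The tree $\{y_b:y\in q\}$ receives at most $\kappa$ colours from $\theta_b$, so it has an extension $q'\in D$ of height $l_{b+1}$. The sets $C(z)$ for $z\in q'$ take at most $\kappa$ values. Extend each $z\in q'$ to one string of length $l_B$ and colour $\min C(z)$. The resulting tree lies in $D$ and receives at most $\kappa$ colours from $\chi$.
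\end{proof}

\subsection{The construction}
Let $D_e$ consist of those finite trees which extend a tree enumerated in the $e$th c.e.\ set of finite trees by stage $l$, where $l$ is their height. The $D_e$ are uniformly decidable and closed under extension. For each $e$ we ensure that some $T_l$ either lies in $D_e$ or has no extension in $D_e$. This makes $T$ 1-generic. Let $g(x)$ be the least $l$ with $|T_l|>|T_x|$. We also ensure that no path of $T$ computes $g$.

A \textbf{family} is a co-c.e.\ set of finite trees of a common height, given by that height and an index. To say that all members of a family have some $\Sigma^0_1$ property is $\Sigma^0_1$. The construction is effective, except that it puts certain $\Sigma^0_1$ \emph{questions} to $\emptyset'$, which we shall count.

Stage $i$ begins with a non-empty family $\mathcal F_i$ of some height $n$, and a number $\kappa_i$. Initially $\kappa_0=0$ and $\mathcal F_0$ consists of the tree of height 0. Put $\kappa=\kappa_{i+1}=\max(\kappa_i+1,2^n)$ and $E=[\kappa_i,\kappa_{i+1})$. Largeness refers to this $\kappa$. Put $r_{|E|}=\kappa+2$, and for $j<|E|$ define by downward recursion
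\[a_j=r_{j+1}^{|E|},\qquad B_j=\kappa a_j,\qquad r_j=(2^{a_j}(\kappa+2))^{B_j+1}.\]

For $p$ of height $n$ and $Z\subseteq E$, let $\mathcal G(p,Z,l)$ be the set of extensions of $p$ of height $l$ which lie in $D_e$ for all $e\in Z$. We enumerate a set $Z(p)$, uniformly in $p$. When the elements enumerated so far form a set $Z$ of size $j$, search for $e\in E-Z$ and $l$ such that $\mathcal G(p,Z\cup\{e\},l)$ is $r_{j+1}$-large, and enumerate the first $e$ found. Thus $\mathcal G(p,Z(p),l)$ is $r_{|Z(p)|}$-large for all sufficiently large $l$.

\step{Step 1.} Start with $\mathcal F=\mathcal F_i$. For each $e\in E$ in increasing order, ask whether $e\in Z(p)$ for all $p\in\mathcal F$. If not, replace $\mathcal F$ by $\{p\in\mathcal F:e\notin Z(p)\}$. At the end $\mathcal F$ is a non-empty family on which $Z(p)$ has a constant known value $Z$. Let $j=|Z|$ and $D=\bigcup_{e\in E-Z}D_e$.

\step{Step 2.} Let $\mathcal H_l$ be the family of those $q\in\bigcup_{p\in\mathcal F}\mathcal G(p,Z,l)$ which have no extension in $D$. We look for a height $x$ such that $\mathcal H_x$ is $(\kappa+2)$-large.

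First search for $l_0$ such that $\mathcal G(p,Z,l_0)$ is $r_j$-large for all $p\in\mathcal F$. Given $l_b$, ask whether $\mathcal H_{l_b}$ fails to be $(\kappa+2)$-large. If it is large, put $x=l_b$. Otherwise there are a $(\kappa+2)$-colouring $\theta_b$ of $2^{l_b}$ and $l_{b+1}>l_b$ with the following property: for all $p\in\mathcal F$, each member of $\mathcal G(p,Z,l_b)$ receiving at most $\kappa$ colours has an extension of height $l_{b+1}$ in $D$. Search for these and continue. Both searches are for witnesses to true $\Sigma^0_1$ statements, so they need no questions.

If $Z=E$ we stop at once. Otherwise we stop before defining $l_{B_j}$. For if not, fix $p\in\mathcal F$. By lemma \ref{rounds} the union of the sets $\mathcal G(p,Z\cup\{e\},l_{B_j})$ for $e\in E-Z$ is $a_j$-large. One of them is therefore $r_{j+1}$-large, and another number would have entered $Z(p)$.

\step{Step 3.} Let $Q_s$ be the set of $y\in2^x$ having an extension $z$ of length at most $s$ such that $\Psi_i(z;x)$ converges within $s$ steps to a value at most $s$. Let $Q=\bigcup_sQ_s$ and $s_0=x+1$. Given $s_k$, ask whether every member of $\mathcal H_x$ has a leaf in $Q-Q_{s_k}$. If so, search for $s_{k+1}>s_k$ such that every member has a leaf in $Q_{s_{k+1}}-Q_{s_k}$, and continue.

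There cannot be $\kappa+1$ positive answers. Otherwise we could give each of the $\kappa+1$ differences its own colour, and the remaining strings one more, contradicting the largeness of $\mathcal H_x$. So we reach $s>x$ such that the family $\{q\in\mathcal H_x:q\cap Q\subseteq Q_s\}$ is non-empty. Extend each $y\in2^x$ effectively to one string $y^*$ of length $s$, passing through a witness $z$ if $y\in Q_s$. Let $\mathcal F_{i+1}$ consist of the trees $\{y^*:y\in q\}$ for $q$ in this family.

\subsection{The verification}
Each member of $\mathcal F_{i+1}$ extends a member of $\mathcal F_i$. By K\"onig's lemma there is $T$ extending a member of every $\mathcal F_i$. Consider stage $i$. The members of $\mathcal F_{i+1}$ lie in $D_e$ for $e\in Z$ and have no extension in $D_e$ for $e\in E-Z$. So $T$ is 1-generic. If $Y$ is a path of $T$ then, with $x$ and $s$ as in step 3, $\Psi_i(Y;x)$ diverges or is at most $s$. On the other hand $|T_s|=|T_x|$, so $g(x)>s$. Hence no path computes $T$, and lemma \ref{cup} applies.

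It remains to show that $T$ is superlow. Its jump is many-one reducible to $I=\{e:\exists l\ T_l\in D_e\}$. Stage $i$ asks at most $|E|+B_0+\kappa+1$ questions. Since $|E|\leq\kappa$, this is at most $u(\kappa_{i+1})$ for a fixed increasing computable $u$. If $e\in[\kappa_i,\kappa_{i+1})$ then $i\leq\kappa_i\leq e$, and step 1 of stage $i$ determines $I(e)$ within $e+1$ questions. So $I(e)$ is determined after at most $v(e)=eu(e)+e+1$ questions in all.

Approximate $I(e)$ at time $s$ by running the construction for $s$ steps, with answers supplied by $\emptyset'_s$ and at most $v(e)$ questions. Keep the previous value if there is no output. From one completed run to the next, the sequence of answers can only increase lexicographically. So the approximation changes at most $2^{v(e)+1}$ times. This proves theorem \ref{generic}. \qed

\section{The random degrees}

A c.e.\ traceable set can trace a solution to any sequence of search problems that it can solve. We shall need this only for problems with very many solutions.

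\begin{defin}
A uniformly $A$-computable sequence of sets $S_n\subseteq2^{<\omega}$ is \textbf{$A$-thick} if there is $t\leq_TA$ such that $S_n$ contains at least half of the strings of each length $\geq t(n)$. We say that $A$ is \textbf{traceable in measure} if, for some computable $p$, every $A$-thick sequence has a trace with bound $p$ such that $V_n\cap S_n\neq\emptyset$ for all $n$.
\end{defin}

This property is closed downwards under $\leq_T$. Taking $p\geq 1$, it suffices to meet almost all $S_n$. The following notion was studied by Rupprecht \cite{Rup}.

\begin{defin}
$A$ is \textbf{weakly Schnorr engulfing} if some Schnorr test relative to $A$ covers all computable sets.
\end{defin}

\begin{theo}\label{measure}
Each of the following implies that $A$ is traceable in measure:
\begin{enumerate}
\item $A$ is c.e.\ traceable;
\item $A$ is $\mathbf 0$-dominated and not weakly Schnorr engulfing;
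\item $A$ is random and array computable.
\end{enumerate}
\end{theo}
\begin{proof}
Let $(S_n)$ be $A$-thick, with witness $t$. In case (1), trace the least member of $S_n$.

(2) Take a computable $s$ majorizing $t$. Cut each $X\in2^\omega$ into consecutive groups, the $n$th consisting of $n+1$ strings of length $s(n)$. The set $G_n$ of those $X$ whose $n$th group misses $S_n$ is clopen, uniformly in $A$, and has measure at most $2^{-n-1}$. The sets $\bigcup_{n\geq m}G_n$ thus form a Schnorr test relative to $A$. So some computable $X$ lies in only finitely many $G_n$, and its groups give a trace with bound $n+1$.

(3) Let $f\leq_{wtt}\emptyset'$ dominate all $A$-computable functions. There is a trace $(E_n)$ with computable bound $r\geq1$ such that $f(n)\in E_n$ for all $n$. It depends only on $A$. For almost all $n$, $A$ can find $s(n)\in E_n$ with $s(n)\geq t(n)$. Take $\Phi$ such that $\Phi(A)$ is total and $\Phi(A;n)$ codes $(s(n),S_n\cap2^{s(n)})$ for these $n$. For almost all $n$ this computation takes at most $f(n)$ steps.

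Put $k=n+2r(n)$. Whenever $s,s'$ have appeared in $E_n$, compute the clopen set $Q$ of those $X$ for which $\Phi(X;n)$ converges within $s'$ steps to a pair $(s,S^X)$, where $S^X$ contains at least half of $2^s$. For each $X\in Q$, a random $k$-tuple from $2^s$ misses $S^X$ with probability at most $2^{-k}$. By averaging, some $k$-tuple misses $S^X$ only for a set of $X\in Q$ of measure at most $2^{-k}$. Find such a tuple, enumerate its entries into $V_n$, and enumerate the exceptional clopen set into $G_n$.

Then $(V_n)$ is a trace with bound $r(n)^2(n+2r(n))$. The $G_n$ are uniformly c.e.\ open sets of measure at most $r(n)^22^{-k}\leq2^{-n}$. Since $A$ is random it lies in only finitely many of them. So for almost all $n$ the tuple chosen for $s=s(n)$ and $s'=f(n)$ meets $S_n$.
\end{proof}

We can now state the main result.

\begin{theo}\label{main}
Suppose that one of the following holds:
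\begin{enumerate}
\item[(I)] for some c.e.\ traceable $\mathbf c\leq\mathbf a$, the degree $\mathbf a$ is $\mathbf c$-dominated and not FPF relative to $\mathbf c$;
\item[(II)] $\mathbf a$ is traceable in measure.
\end{enumerate}
Then $\mathbf a$ has a strong $L$-cover for every countable upper semilattice $L$ with $0\neq1$. In case (I) the cover can be chosen to satisfy (I), with the same $\mathbf c$.
\end{theo}
\begin{proof}
This follows from theorem \ref{cover} and section 6.
\end{proof}

With $L=\{0,1\}$, case (I) gives theorem \ref{lewis} when $\mathbf c=\mathbf 0$, and the first part of theorem \ref{ish} when $\mathbf c=\mathbf a$. Combining case (II) with theorems \ref{djs} and \ref{measure} gives:

\begin{coro}
For a random degree $\mathbf a$ the following are equivalent:
\begin{enumerate}
\item $\mathbf a$ is array computable;
\item every degree $\leq\mathbf a$ has a strong $L$-cover for every $L$;
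\item $\mathbf a$ has a strong minimal cover;
\item $\mathbf a$ does not have the cupping property.
\end{enumerate}
\end{coro}

Since 2-random sets are array computable (see \cite{DH}), this contains the results quoted from \cite{BL} and \cite{BDL}. It also applies to all superlow and all $\mathbf 0$-dominated random sets.

\begin{coro}
A $\mathbf 0$-dominated degree with no strong minimal cover is both FPF and weakly Schnorr engulfing.
\end{coro}

This already extends theorem \ref{lewis} properly, because the $\mathbf 0$-dominated random degrees are FPF but not weakly Schnorr engulfing (see \cite{Rup} and \cite[Theorem 20]{KST}).

\section{Constructing a strong $L$-cover}

Lewis \cite[\S5]{L1} obtains a strong minimal cover from the property that each $A$-computable perfect tree has an $A$-computable perfect subtree all of whose paths compute $A$. For general $L$ we need the coding to be the same above every node. Call $\Omega=\prod_nU_n$ a \textbf{cube} if $(U_n)$ is a computable sequence of non-empty finite sets, and consider the following property of $A$.

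\vspace{4pt}
\noindent $(\ddagger)$ Suppose $\Omega$ is a cube and $F:\Omega\to2^\omega$ is $A$-computable and constant on no non-empty open set. Then there are an infinite $A$-computable set $N$ and an $A$-computable $Z\in\Omega$ such that $A\leq_TF(Y)$ for every $Y\in\Omega$ which agrees with $Z$ outside $N$.

\begin{theo}\label{cover}
If $A$ satisfies $(\ddagger)$, then for every $L$ its degree $\mathbf a$ has an $\mathbf a$-dominated strong $L$-cover $\mathbf b$. Given $C\leq_TA$ relative to which $\mathbf a$ is not FPF, we can ensure that $\mathbf b$ is not FPF relative to $C$.
\end{theo}

Apart from the use of $(\ddagger)$, this is the initial segment construction of Lachlan and Lebeuf \cite{LL}; see also \cite{Ler}. We give it in full so as to show that the additional step fits. The tables are built freely, following the idea of Pudl\'ak \cite{Pud} which Kjos-Hanssen \cite{KH} applied to initial segments.

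\subsection{Tables}
Let $M$ be a finite subset of $L$ which contains $0,1$ and is closed under join. Then $M$ is a lattice, and meets will be taken in $M$.

\begin{defin}
An \textbf{$M$-table} is a finite non-empty set with equivalence relations $\equiv_x$ for $x\in M$, such that $\equiv_1$ is equality and each set $\{x:u\equiv_xv\}$ is a principal ideal. We write $a(u,v)$ for the greatest element of this ideal. A \textbf{subtable} carries the restricted relations, and a \textbf{homomorphism} is a map preserving each $\equiv_x$.
\end{defin}

\begin{lem}\label{chain}
Let $U,W$ be $M$-tables, $u\neq v$ in $U$, and $w,w'\in W$ with $a(u,v)\leq a(w,w')$. Then $W$ is a subtable of an $M$-table $W'$ with homomorphisms $f_1,f_2,f_3:U\to W'$ such that
\[w=f_1(u),\quad f_1(v)=f_2(u),\quad f_2(v)=f_3(u),\quad f_3(v)=w'.\]
\end{lem}
\begin{proof}
If $w=w'$ use constant maps. Otherwise glue $W$ and three copies of $U$ into a cycle of four pieces, as the equations prescribe. Let $\equiv_x$ be generated by the relations on the pieces. Each piece has two junction points. If those of a copy of $U$ are $x$-equivalent within it then $x\leq a(u,v)$, and so those of every piece are $x$-equivalent within that piece.

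A chain without repetitions which leaves a piece and returns to it goes round the cycle, and so crosses a copy of $U$. It can therefore be replaced by a chain within the piece. Thus the relations on each piece are unchanged.

Two points with no piece in common are joined by two routes round the cycle. The set of $x$ for which a given route is an $\equiv_x$-chain is a principal ideal. Some route crosses a whole copy of $U$, and by the first paragraph its ideal is contained in that of the other route. So the union of the two ideals is principal.
\end{proof}

By repeated use of the lemma, and by adjoining disjoint tables related to the rest only by $\equiv_0$, we obtain a computable chain of $M$-tables $\{o\}=U_0\subseteq U_1\subseteq\cdots$ such that:
\begin{itemize}
\item every $M$-table is isomorphic to a subtable of some $U_n$;
\item $U_{n+1}$ serves as $W'$ for all instances of lemma \ref{chain} with $U=W=U_n$.
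\end{itemize}
Put $\Omega_M=\prod_nU_n$, and define $\equiv_x$ coordinatewise. Let $X/x$ be the sequence of $\equiv_x$-classes of the coordinates of $X$.

For $M\subseteq M'$, an \textbf{embedding} $e:\Omega_{M'}\to\Omega_M$ is an $A$-computable map such that $X\equiv_xY\Leftrightarrow e(X)\equiv_xe(Y)$ for all $x\in M$. Embeddings compose. One always exists: regard the $m$th factor of $\Omega_{M'}$ as a subtable of some $U_{n_m}$, with $n_0<n_1<\cdots$ computable, and put $o$ in the other coordinates.

When $M=M'$ we shall use two further examples. The first is $X\mapsto\sigma X$, for a finite initial segment $\sigma$. The second writes the coordinates of $X$ in order into an infinite $A$-computable set of positions, and fills the remaining positions from a fixed $A$-computable point.

\subsection{Totality and splitting}
Fix $\Omega=\Omega_M$. Identifying functions with their graphs, we regard total maps into $\omega^\omega$ as maps into $2^\omega$.

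\begin{lem}\label{total}
For any $A$-computable functional $F$ on $\Omega$ there is an embedding $e:\Omega\to\Omega$ such that $F(e(X))$ is total for all $X$ or for none.
\end{lem}
\begin{proof}
If there are $\sigma$ and $m$ such that $F(X;m)$ diverges for all $X\supset\sigma$, use $X\mapsto\sigma X$. Otherwise let $e(X)=w_0X(0)w_1X(1)\cdots$, where the word $w_m$ forces convergence on argument $m$ after each of the finitely many possible beginnings. We find $w_m$ by treating these beginnings one after another.
\end{proof}

\begin{lem}\label{kernel}
For any total $A$-computable $F:\Omega\to2^\omega$ there are $z\in M$ and an embedding $e:\Omega\to\Omega$ such that $F(e(X))=F(e(Y))$ iff $X\equiv_zY$.
\end{lem}
\begin{proof}
Say that a map \emph{respects} $x$ if it is constant on $\equiv_x$-classes. Every map respects 1. Choose $z$ minimal such that $F\circ e$ respects $z$ for some embedding $e$, and replace $F$ by this composite. We first prove:

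\vspace{4pt}
\noindent $(*)$ If $y\not\geq z$ and $\sigma$ is a non-empty initial segment, there are $X\equiv_yY$ extending $\sigma$, with $X(n),Y(n)\in U_{n-1}$ for all $n\geq|\sigma|$, such that $F(X)\neq F(Y)$.

\vspace{4pt}
Suppose not. We may pad $\sigma$ with as many copies of $o$ as we wish. It suffices to show that $X\mapsto F(\sigma X)$ then respects $y\wedge z<z$. This is immediate if $z=1$. Otherwise there is a table $\{u,t,v\}$ with $a(u,t)=y$, $a(t,v)=z$ and $a(u,v)=y\wedge z$. We may assume that it is a subtable of $U_{|\sigma|-2}$.

Let $X\equiv_{y\wedge z}Y$. For $n\geq|\sigma|$ the $n$th coordinates $w,w'$ of $\sigma X$ and $\sigma Y$ lie in $U_{n-2}$. Apply lemma \ref{chain} to $u,v,w,w'$ at each such $n$. The images of $u,t,v$ give a chain of seven points from $\sigma X$ to $\sigma Y$. These extend $\sigma$, have $n$th coordinate in $U_{n-1}$ for $n\geq|\sigma|$, and are related alternately by $\equiv_y$ and $\equiv_z$. So $F$ is constant along the chain, which proves $(*)$.

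Now we define $e(X)=g_0(X(0))g_1(X(1))\cdots$. Here $g_m$ maps $U_m$ to words of a fixed length. The first letter of $g_m(u)$ is $u$, and each letter is a homomorphic function of $u$. This makes $e$ an embedding.

Begin with $g_m(u)=u$. Consider in turn each word $\rho=g_0(u_0)\cdots g_{m-1}(u_{m-1})$ and each pair $u\not\equiv_zv$ in $U_m$. We lengthen $g=g_m$ so that $F$ has incompatible outputs on $\rho g(u)$ and $\rho g(v)$. Apply $(*)$ with $y=a(u,v)$ and $\sigma=\rho g(u)$, and then lemma \ref{chain} at each coordinate $n\geq|\sigma|$, noting that $U_m\subseteq U_{n-1}$. The value of $F$ changes along one of the three links. So there is a coordinatewise homomorphism $f$ from $U_m$ to infinite tails such that
\[F(\rho g(u)f(u))\neq F(\rho g(u)f(v)).\]
One of these values differs from $F(\rho g(v)f(v))$. Hence appending either $f$, or the constant map with value $f(v)$, separates $u$ from $v$. By continuity a finite part suffices, and $A$ can find one by search.

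Certainly $F\circ e$ respects $z$. Suppose $X\not\equiv_zY$, and let $m$ be least with $X(m)\not\equiv_zY(m)$. Replacing $Y\res m$ by $X\res m$ does not alter $F(e(Y))$. So $F(e(X))\neq F(e(Y))$ by the choice of $g_m$.
\end{proof}

\subsection{The proof of theorem \ref{cover}}
We define finite $M_0\subseteq M_1\subseteq\cdots$ as above, and embeddings $e_t:\Omega_{M_{t+1}}\to\Omega_{M_t}$. For $s\leq t$ write $e_{s,t}:\Omega_{M_t}\to\Omega_{M_s}$ for the composite. Each of the following countably many tasks is carried out at some stage $t$. In the last two, $M_{t+1}=M_t$ and $e_t$ is the composite of the embeddings mentioned.

\step{For $x\in L$.} Take $M_{t+1}\supseteq M_t\cup\{x\}$ and any embedding $e_t$.

\step{For each $i$.} Let $F(X)=\Psi_i(A\oplus e_{0,t}(X))$, and compose with the embedding of lemma \ref{total}. If the result is nowhere total, stop. Otherwise compose with that of lemma \ref{kernel}, so that now $F(X)=F(Y)$ iff $X\equiv_zY$.

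If $z=0$ then $F$ is constant and its value is $A$-computable. If $z\neq0$ then $F$ is constant on no non-empty open set, because $U_n$ has more than one $\equiv_z$-class for large $n$. In this case $(\ddagger)$ supplies a further embedding, after which $A\leq_TF(X)$ for all $X$.

Finally, if $C$ is given, the $A$-computable function $F(ooo\cdots)$ agrees somewhere with $J^C$. An initial segment $\sigma$ secures this, and we compose with $X\mapsto\sigma X$.

\step{For each $i,s$ and $x\not\leq y$ in $M_s$.} At a stage $t\geq s$ let
\[F(X)=\Psi_i(A\oplus(e_{s,t}(X)/y)),\qquad G(X)=e_{s,t}(X)/x.\]
Compose both with the embedding given by lemma \ref{total} for $F$. If $F$ is now total, choose $X\equiv_yY$ with $X\not\equiv_xY$, using a two-point table with $a(u,v)=y$. Then $F(X)=F(Y)$ and $G(X)\neq G(Y)$. So $F$ and $G$ differ at one of these points, and hence at all extensions of some $\sigma$. Compose with $X\mapsto\sigma X$.

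\step{The verification.} By compactness there are $X_s\in\Omega_{M_s}$ with $e_s(X_{s+1})=X_s$ for all $s$. We use the following fact. If $G,H$ are total $A$-computable maps on a cube, and $G(X)=G(Y)$ always implies $H(X)=H(Y)$, then $H(X)\leq_TA\oplus G(X)$. Indeed, by compactness each value of $H(X)$ is determined by a finite part of $G(X)$, and $A$ can recognize when this has happened.

It follows that $\mathbf g_x=\deg(A\oplus(X_s/x))$ is the same for all $s$ with $x\in M_s$. We have $\mathbf g_0=\mathbf a$, and we put $\mathbf b=\mathbf g_1=\deg(A\oplus X_0)$. Clearly $x\leq y$ implies $\mathbf g_x\leq\mathbf g_y$, and the third kind of task gives the converse.

Suppose $\Psi_i(A\oplus X_0)$ is total. It equals $F(X_{t+1})$, where $F$ is the final map of the task for $i$. Either it is $A$-computable, or it computes $A$ and so, by the fact above, has degree $\mathbf g_z$. Hence $\mathbf b$ is a strong $L$-cover of $\mathbf a$. This function is also majorized by the $A$-computable function $n\mapsto\max_XF(X;n)$, and if $C$ was given it is not DNR relative to $C$. \qed

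\section{The proof of theorem \ref{main}}

It remains to derive $(\ddagger)$ from each of (I) and (II). Fix $\Omega=\prod_nU_n$ and $F$ as in $(\ddagger)$, and put $K(l)=\prod_{n\leq l}|U_n|$.

\subsection{Finding words}
A \textbf{word on $(l,l')$} is an element $w$ of $\prod_{l<n<l'}U_n$. We write $Y\supset w$ if $Y$ agrees with $w$ on these coordinates, and put
\[R_t(w)=\{F(Y)\res t:Y\supset w\}.\]

\begin{defin}
The interval $(l,l')$ is \textbf{$N$-rich at $t$} if $Y\res l'$ determines $F(Y)\res t$, and there are $N$ words $w$ on $(l,l')$ for which the sets $R_t(w)$ are pairwise disjoint.
\end{defin}

In this case $|R_t(w)|\leq K(l)$. Richness is decidable in $A$. By padding the words, we see that it persists when $t$ and $l'$ are increased, so long as $Y\res l'$ still determines $F(Y)\res t$.

\begin{lem}\label{rich}
For all $l$ and $N$ there are $l'>l$ and $t$ such that $(l,l')$ is $N$-rich at $t$.
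\end{lem}
\begin{proof}
For each $\sigma$ of length $l+1$ and each $V\in2^\omega$, the set of tails $P$ with $F(\sigma P)=V$ is closed and nowhere dense. So we can successively choose $P_1,\dots,P_N$ such that the finite sets $\{F(\sigma P_i):|\sigma|=l+1\}$ are pairwise disjoint. Choose $t$ so that they remain disjoint when restricted to length $t$. Then choose $l'$ by uniform continuity and truncate the $P_i$.
\end{proof}

\subsection{Coding $A$}
By a \textbf{colouring} we now mean a map $\theta:2^\omega\to\omega$ which depends on finitely many bits and is given by a finite table. We say that $\theta$ \textbf{sends} $j$ on $(l,l')$ if there is a word $w$ on $(l,l')$ such that $\theta(F(Y))=j$ for all $Y\supset w$. This is decidable in $A$, and persists when the interval is enlarged.

As in the c.e.\ traceable case \cite{Ish}, the idea is to let each part of the code identify the member of the trace needed to read the next part. Given a trace $(V_n)$ of codes for colourings, let $\chi_{\langle n,i\rangle}$ be the colouring coded by the $i$th element enumerated in $V_n$, counting from 0.

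\begin{lem}\label{code}
Suppose there are $A$-computable sequences $l_0<l_1<\cdots$ and $j_0,j_1,\dots$ such that each $\chi_{j_m}$ is defined and sends $2j_{m+1}+A(m)$ on $(l_m,l_{m+1})$. Then the conclusion of $(\ddagger)$ holds for $F$.
\end{lem}
\begin{proof}
Let $N=\{l_m:m\in\omega\}$, and let $Z\leq_TA$ carry a witnessing word on each $(l_m,l_{m+1})$. If $Y$ agrees with $Z$ outside $N$ then $\chi_{j_m}(F(Y))=2j_{m+1}+A(m)$ for all $m$. Starting from $j_0$, the oracle $F(Y)$ therefore computes all the $j_m$ and $A(m)$.
\end{proof}

In both cases below the hypothesis supplies a computable trace bound $p$. Fix an increasing computable $q\geq 1$ such that $q(k)>2\langle n,i\rangle+1$ whenever $n\leq k+2$ and $i<p(n)$.

\subsection{Using hypothesis (I)}
Let $C\in\mathbf c$ be c.e.\ traceable with bound $p$. We use Lewis' idea of taking code strings so long that a wrong guess does little damage. The witnesses in lemma \ref{rich} and the modulus of continuity of $F$ are $A$-computable, so they have $C$-computable bounds. We can therefore define $C$-computable sequences $b_0<b_1<\cdots$ and $(t_k)$ such that $(b_k,b_{k+1})$ is $(kK(b_k)+1)$-rich at $t_k$. Let $w_{k,0},w_{k,1},\dots$ be witnessing words, found using $A$.

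A \textbf{guess} for $k$ is a list of $k$ pairwise disjoint subsets of $2^{t_k}$, each of size at most $K(b_k)$. Let $f(k)$ code the guess $(R_{t_k}(w_{k,j}))_{j<k}$. No finite variant of $f$ is DNR relative to $C$, so $f(k)=J^C(k)$ for infinitely many $k$. Since $A$ is $C$-dominated there is $d\leq_TC$ such that, for each $n$, some $k\in[n,d(n))$ has $J^C(k)$ converging to $f(k)$ within $d(n)$ steps.

Fix $n$. For $k\in[n,d(n))$ let $(G_{k,j})_{j<k}$ be the guess coded by $J^C(k)$, if this converges within $d(n)$ steps to the code of a guess for $k$. Otherwise let all $G_{k,j}$ be empty. To define $\theta_n(X)$, take the least $k\in[n,d(n))$ such that $X\res t_k$ lies in some $G_{k,j}$, and output that $j$. Output 0 if there is no such $k$. The colourings $\theta_n$ are uniformly $C$-computable.

We claim that $\theta_n$ sends every $j<n$ on $(b_n,b_{d(n)})$. Take $k^*\in[n,d(n))$ whose guess is the one coded by $f(k^*)$. For $n\leq k<k^*$ the guess for $k$ involves at most $kK(b_k)$ strings. So one of the disjoint sets $R_{t_k}(w_{k,i})$ avoids them all, and we use that word on $(b_k,b_{k+1})$. On $(b_{k^*},b_{k^*+1})$ we use $w_{k^*,j}$, and we fill the other coordinates arbitrarily. The resulting word proves the claim.

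Put $n_0=q(0)$ and $n_{m+1}=\max(d(n_m),q(m+1))$. Take a trace $(V_m)$ with bound $p$ for the $C$-computable function $m\mapsto\theta_{n_m}$. Using $A$, find $j_m=\langle m,i\rangle$ with $\chi_{j_m}=\theta_{n_m}$. Then $2j_{m+1}+A(m)<q(m)\leq n_m$. So lemma \ref{code} applies with $l_m=b_{n_m}$.

\subsection{Using hypothesis (II)}
Let $A$ be traceable in measure with bound $p$. This time we choose the colourings at random. The trace may supply a colouring which reads far more bits than we expected. We compensate by arranging that such a colouring sends correspondingly larger numbers.

A binary string $\nu$ of length at least 2 codes a colouring $\theta_\nu$ as follows. Let $s=s(\nu)$ be greatest with $s2^s\leq|\nu|$. Cut the first $s2^s$ bits of $\nu$ into pieces of length $s$, one for each string in $2^s$. Let $\theta_\nu(X)$ be the number of leading 1s in the piece for $X\res s$. Shorter strings code the constant 0. For uniformly random $\nu$ of a fixed length, the strings in $2^s$ are coloured independently, each receiving colour $j<s$ with probability $2^{-j-1}$.

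Using $A$, define increasing sequences $(b_k)$ and $(t_k)$ such that $t_k\geq q(k)$ and $(b_k,b_{k+1})$ is $N_k$-rich at $t_k$. Here $N_k$ is chosen so that
\[q(k)\bigl(1-2^{-q(k)K(b_k)}\bigr)^{N_k}\leq\tfrac12.\]
Call $\nu$ \textbf{$k$-good} if $t_k\leq s(\nu)<t_{k+1}$ and $\theta_\nu$ sends every $j<q(k)$ on $(b_k,b_{k+2})$.

Fix a length for which $t_k\leq s<t_{k+1}$. Then $(b_k,b_{k+2})$ is $N_k$-rich at $s$. Given $j<q(k)$, each of the $N_k$ disjoint sets $R_s(w)$ is coloured entirely $j$ with probability at least $2^{-q(k)K(b_k)}$. These events are independent. By the choice of $N_k$, at least half of the strings of this length are $k$-good.

Let $S_n$ be the set of strings which are $k$-good for some $k\geq n$. We have shown that $(S_n)$ is $A$-thick, with witness $n\mapsto t_n2^{t_n}$. Take a trace $(V_n)$ with bound $p$ meeting every $S_n$.

Put $n_0=0$. Given $n_m$, use $A$ to find $i$ such that the $i$th element of $V_{n_m}$ is $k_m$-good for some $k_m\geq n_m$. Put
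\[j_m=\langle n_m,i\rangle,\qquad l_m=b_{n_m},\qquad n_{m+1}=k_m+2.\]
Then $2j_{m+1}+A(m)<q(k_m)$, and $(b_{k_m},b_{k_m+2})$ is contained in $(l_m,l_{m+1})$. So lemma \ref{code} applies, and the proof of theorem \ref{main} is complete. \qed

\end{document}
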